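\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry,titlesec}
\titleformat{\section}[block]{\large\scshape\centering}{\thesection.}{1em}{}
\titleformat{\subsection}[block]{\scshape\centering}{\thesubsection.}{1em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\IP}{\mathbb P}\newcommand{\IE}{\mathbb E}\newcommand{\IH}{\mathbb H}
\newcommand{\IT}{\mathbb T}\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}\newcommand{\gs}{\gamma^{\mathrm{SLE}}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diam}{diam}
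\DeclareMathOperator{\Crad}{Crad}

\title{\scshape A power rate of convergence for the contour line of the discrete Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the zero contour line of the discrete Gaussian free field on the triangular lattice converges to chordal SLE$_4$ at a power-law rate. The estimate covers both the driving function and the whole curve, and needs no smoothness of the boundary. This answers, for the free field, Schramm's question on the speed of convergence to SLE. The main step is the height gap lemma of Schramm and Sheffield with a polynomial error, which we prove by a local surgery on the contour line. We also show that the contour line satisfies the Kemppainen--Smirnov crossing condition.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction and Background}

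\subsection{Introduction}

The discrete Gaussian free field (DGFF) is the basic Gaussian model of a random surface over a lattice. Schramm and Sheffield \cite{SS09} proved that, for suitable boundary values $\pm\lambda$, its zero contour line converges to SLE$_4$, one of the curves introduced in \cite{Sch00}. Their theorem comes with no bound on the error. Here we show that the error is at most a power of the mesh.

In his 2006 ICM address \cite{Sch07}, Schramm asked for ``reasonable estimates for the speed of convergence of the discrete processes which are known to converge to SLE''. For loop-erased random walk, a power-law rate was found for the driving function in \cite{BJVK} and for the curve in \cite{V}. The harmonic explorer is treated in \cite{LMZ}. For percolation, rates in Cardy's formula \cite{BCL,MNW} were followed by a rate for the interface, due to Binder and Richards \cite{BR}, who also announce results with Chelkak on the Ising model. Each of these proofs starts from a martingale observable that solves, exactly or nearly, a discrete boundary value problem with known boundary values.

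The observable of the free field is harmonic, but its boundary values are the random heights along the curve. The \emph{height gap lemma} of \cite{SS09} says that these heights average to $\pm\lambda$ with respect to harmonic measure. It is the hardest part of that paper, and it is proved by constructing the limiting law of the picture seen from the point where a random walk hits the curve. The later treatments of other surface models \cite{Mil,OAI} and of the metric graph \cite{ALS} are also qualitative. To our knowledge, no rate of any kind was known for the height gap or for the contour line.

We prove the height gap lemma with a polynomial error by an argument that needs no limiting law. We do not use the convergence theorem of \cite{SS09}, so we also obtain a new proof of it for boundary values $\pm\lambda$, together with the value of $\lambda$ found in \cite{SS13}. Our exponent is an absolute constant, which we have not tried to compute.

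\subsection{The Setup and Assumptions}

Let $\IT$ be the triangular lattice with vertex set $\mathbb Z+e^{i\pi/3}\mathbb Z$. Each vertex is the centre of a hexagon of the dual lattice. We write $B(q,r)$ for a disc and $A(q,r,R)$ for an annulus, and also for the sets of vertices in them.

Let $U$ be a finite set of vertices, and let $f$ be a function on a \emph{boundary set}, disjoint from $U$, that contains all outside neighbours of $U$. The \emph{DGFF on $U$ with boundary values $f$} has density proportional to $e^{-\cE(g)/2}$, where $\cE(g)=\sum_e(\nabla_eg)^2$ is the sum of the squared differences along edges. Its covariance is denoted by $G_U$. Its mean at $u$ is $\bE_uf(X_\tau)$, where $X$ is a simple random walk with law $\bP_u$ and $\tau$ is the hitting time of the boundary set. A lattice path is \emph{negative} if the field is negative at all of its vertices.

\subsubsection{The Contour Line}

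A \emph{lattice domain} $D$ is the inside of a simple closed path of $\IT$. Let $a,b$ be midpoints of two boundary edges, and let $\varphi:(D,a,b)\to(\IH,0,\infty)$ be conformal. Let $\partial_+$ and $\partial_-$ be the boundary arcs mapped to the negative and the positive half-line, respectively. Let $h$ be the DGFF in $D$ with boundary values $\pm\lambda$ on $\partial_\pm$, where $\lambda>0$.

The \emph{contour line} $\gamma$ is the path on the dual lattice from $a$ to $b$ that has positive hexagons on its left and negative hexagons on its right. We parameterize $\gamma$ and $\tilde\gamma=\varphi(\gamma)$ so that $\tilde\gamma[0,t]$ has half-plane capacity $2t$, and we put $D_t=D\setminus\gamma[0,t]$.

Let $V_t^+$ and $V_t^-$ be the centres of the hexagons on the left and on the right of the dual edges entered before time $t$. Let $V_t$ be their union with the vertices of $\partial D$, a connected set. Conditioning on $\gamma[0,t]$ means conditioning on the signs of $h$ on $V_t^\pm$. Given also the values on $V_t$, the rest of $h$ is a DGFF with mean
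\[
h_t(z)=\bE_zh(X_{\tau_t}),
\]
where $\tau_t$ is the hitting time of $V_t$. For the complete curve we omit the subscript from $V_t$, $V_t^\pm$ and $\tau_t$.

\subsubsection{The KS Condition}

\begin{definition}\label{def:KS}
Let $\sigma$ be a stopping time for the filtration generated by $\gamma$, and let $A=A(q,r,R)$ be an annulus whose inner circle meets $\partial D_\sigma$. A crossing of $A$ after time $\sigma$ is \emph{unforced} if it takes place in a component of $A\cap D_\sigma$ that does not separate $\gamma(\sigma)$ from $b$. The \emph{KS Condition} holds if there are $M<\infty$ and $p<1$ such that, whenever $R\ge Mr$, an unforced crossing has conditional probability at most $p$ given $\gamma[0,\sigma]$.
\end{definition}

By \cite[Proposition 2.6 and Corollary 2.7]{KS}, one may take $p=1/2$ after increasing $M$, and the condition passes to conformal images with constants depending only on $M$ and $p$. It also implies
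\begin{equation}\label{eq:G3}
\IP\bigl(\text{unforced crossing of }A(q,r,R)\bigm|\gamma[0,\sigma]\bigr)\le C(r/R)^{c}.
\end{equation}

\subsection{Sketch of Proof of Main Theorem}

Let $W$ be the driving function of $\tilde\gamma$, so that the normalized conformal maps $g_t:\IH\setminus\tilde\gamma[0,t]\to\IH$ satisfy $\partial_tg_t=2/(g_t-W_t)$. For a standard Brownian motion $B$, let $\gs$ be the SLE$_4$ curve driven by $2B$. Set
\[
d_*(z,w)=\Bigl|\frac{z-i}{z+i}-\frac{w-i}{w+i}\Bigr|,\qquad \lambda_*=3^{-1/4}\sqrt{\pi/8}.
\]

\begin{theorem}[Main Theorem]\label{main}
There are absolute constants $u>0$ and $N<\infty$ with the following property. Let $(D,a,b)$ and $\varphi$ be as above, put $n=\dist(\varphi^{-1}(i),\partial D)$, and suppose that $n\ge N$ and $\diam D\le n^2$. If $\lambda=\lambda_*$, then $\gamma$ can be coupled with $B$ so that, with probability at least $1-n^{-u}$,
\[
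\sup_{0\le t\le n^u}|W_t-2B_t|\le n^{-u}
\qquad\text{and}\qquad
\sup_{t\ge0}d_*\bigl(\tilde\gamma(t),\gs(t)\bigr)\le n^{-u}.
\]
\end{theorem}

For lattice approximations of a fixed bounded domain, $n$ is comparable to the inverse mesh and the condition on the diameter is automatic. If $\varphi^{-1}/n$ is $\alpha$-H\"older for $d_*$ with constant $H$, then the rescaled curves in $D/n$ are within Euclidean distance $Hn^{-\alpha u}$.

\medskip\noindent\emph{Sketch of Proof.}
Section \ref{sec:field} shows that a positive boundary blocks negative crossings of an annulus with uniformly positive probability, however many channels it leaves open. This gives the KS Condition.

Section \ref{sec:gap} proves the height gap. At each scale we take a reference contour loop and consider the median of a local harmonic average of the field along it. Lowering the field on a thin neck attaches a copy of this loop to $\gamma$, at bounded cost and in many possible places. A counting argument then shows that near every point of $\gamma$, at most scales, some accessible piece of $\gamma$ has average at most the median. A random walk approaching $\gamma$ therefore has order $\log n$ chances to be absorbed by such a piece, and it misses them all with polynomially small probability. The same holds for pieces with average at least the median. Hence all harmonic averages are polynomially close to one deterministic number.

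In Section \ref{sec:drive} we read off the driving function from the Gaussian martingale $h_t(z)$, whose clock is the logarithm of the conformal radius as in \cite{SS13}. Section \ref{sec:path} passes to curves using results of \cite{V,BR}.

Shifts of bounded energy were already used to steer contour lines in \cite{SS09}. The counting argument is of the kind used in Kesten's pattern theorem \cite{Kes} and, with bump functions added to a free field, by Gwynne and Miller \cite{GM}. The repeated trials use Nummelin's splitting \cite{Num}.

\subsection{Random Walk and Gaussian Estimates}

Constants $c,C>0$ may change from line to line. They are uniform in the domain and for $\lambda$ in a compact subset of $(0,\infty)$. We use Harnack's inequality and the following standard facts; see \cite{LL04,LL,Law} for the first two.

\begin{enumerate}
\item[(F1)] \emph{Beurling estimates.} Let $V$ be connected, $\dist(u,V)\le r$ and $1\le r\le R\le\diam V$. The walk from $u$ travels distance $R$ before hitting $V$ with probability at most $C(r/R)^{1/2}$, and likewise for Brownian motion. If $|u-v|\ge R$, the walk first hits $V$ at $v$ with probability at most $CR^{-1/2}$.
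\item[(F2)] If the complement of $U$ contains a connected set of diameter at least $r$ within distance $Lr$ of $y$, then $G_U(u,y)\le C_L$ whenever $|u-y|\ge r$.
\item[(F3)] Increasing events of a DGFF are positively correlated \cite{Pitt}.
\item[(F4)] Let $g$ be a DGFF on $U$ and let $\psi$ vanish off $U$. The Cameron--Martin formula and H\"older's inequality give, for every event $E$,
\[
\IP(g+\psi\in E)\ge\IP(g\in E)^2e^{-\cE(\psi)},\qquad
\IP(g\in E)\le\IP(g+\psi\in E)^{3/4}e^{3\cE(\psi)/2}.
\]
\end{enumerate}

An \emph{excursion} is a lattice path $(v_0,\dots,v_l)$, $l\ge2$, with its ends in the boundary set and its other vertices in $U$. We need this consequence of the isomorphism theorems of \cite{Lupu} and \cite[\S2.3]{ALS}.

\begin{enumerate}
\item[(F5)] A DGFF $g$ with boundary values $f\ge0$ can be coupled with a Poisson process of excursions, of intensity $\frac12f(v_0)f(v_l)6^{1-l}$, so that $g>0$ on every excursion. It can also be coupled with the random walk loop soup of intensity $1/2$ in $U$ so that $g$ has constant sign on each loop and, given the soup, each loop is positive with probability at least $1/2$.
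\end{enumerate}

The loops that go around a large annulus of fixed shape have total intensity bounded below. So if such an annulus lies in $U$ and $f\ge0$, it contains a positive circuit with probability at least $c$.

\section{Estimates for the Conditioned Field}\label{sec:field}

\subsection{Heights along a Contour}

Let $g$ be a DGFF with bounded boundary values. Let $V^+,V^-$ be disjoint sets of vertices such that every vertex of either set has a neighbour in the other, and let $V$ be their union with the boundary set. Suppose that $\cK=\{g>0\text{ on }V^+,\ g<0\text{ on }V^-\}$ has positive probability. The next lemma is a multi-point version of the expectation bounds in \cite[\S3]{SS09}. Its constants depend only on the bound for the boundary values.

\begin{lemma}\label{lem:mom}
\emph{(i)} For all $\alpha:V\to[0,\infty)$,
\[
\IE\Bigl[\exp\sum_v\alpha_v|g(v)|\Bigm|\cK\Bigr]\le\exp\bigl(C\|\alpha\|_1+C\|\alpha\|_2^2\bigr).
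\]
\emph{(ii)} For $\eta\in(0,1)$ and every set $S\subset V^+\cup V^-$ of non-boundary vertices,
\[
\IP(|g|<\eta\text{ on }S\mid\cK)\le p_\eta^{|S|},\qquad\text{where }p_\eta=C\eta^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the largest value of $\IE[g(v)\mid\cK]$ over non-boundary vertices $v\in V^+$. Given $\cK$ and the values on $V\setminus\{v\}$, the variable $g(v)$ is a Gaussian conditioned to be positive. That Gaussian has variance at most $1$, because $v$ has a neighbour in $V$. Its mean $\mu_v$ is the expected value of $g$ where the walk from $v$ hits $V\setminus\{v\}$. The conditional mean of $g(v)$ is therefore at most $\max(\mu_v,0)+1$. The walk hits $V^-$ first with probability at least $1/6$, so $\mu\le\frac56\mu+C$. The same argument applies to $V^-$.

At a neighbour of $V$, the field is an average of its values on $V$ plus a Gaussian of variance at most $1$. Hence $\IE[|\nabla_eg|\mid\cK]\le C$ for every edge $e$ touching $V^+\cup V^-$.

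For the norm $\cE^{1/2}$, the conditional law of $g$ is a standard Gaussian law restricted to a convex set. It therefore satisfies the Gaussian concentration inequality, for instance by \cite{Caf}. For weights $\beta_e\ge0$ on the above edges, the function $\sum\beta_e|\nabla_eg|$ is $\|\beta\|_2$-Lipschitz, so
\begin{equation}\label{eq:grad}
\IE\Bigl[\exp\sum_e\beta_e|\nabla_eg|\Bigm|\cK\Bigr]\le\exp\bigl(C\|\beta\|_1+\tfrac12\|\beta\|_2^2\bigr).
\end{equation}
If $e$ joins $v\in V^\pm$ to $V^\mp$, then $|g(v)|\le|\nabla_eg|$. This proves (i).

For (ii), choose a set $S'\subset S$ of pairwise non-adjacent vertices with $|S'|\ge|S|/3$. Given all other values, those on $S'$ are independent. Each is a Gaussian of variance $1/6$, centred at the average $\bar g(v)$ of its neighbours and conditioned on its sign. So it lies in $(-\eta,\eta)$ with probability at most $C\eta(1+|\bar g(v)|)$. Since $|\bar g(v)|\le2\sum_{e\ni v}|\nabla_eg|$, the bound \eqref{eq:grad} gives $\IP(|g|<\eta\text{ on }S'\mid\cK)\le(C\eta)^{|S'|}$.
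\end{proof}

A \emph{test polynomial} is a multilinear polynomial $\Phi$ with nonnegative coefficients in variables $\xi_v$, $v\in V$. Write $\Phi[p]$ for its value when all variables equal $p$. We evaluate it at $\xi_v=\mathbf 1\{|g(v)|<\eta\}$. We always take $\eta<\lambda$, so that $\xi_v=0$ on $\partial D$. Part (ii) then gives
\begin{equation}\label{eq:test}
\IE[\Phi(\xi)\mid\cK]\le\Phi[p_\eta].
\end{equation}
A product of test polynomials in disjoint sets of variables is again a test polynomial.

\subsection{Localization}

\begin{lemma}\label{lem:loc}
Let $g$ be a DGFF on $U$ with boundary values $f$. Let $O_1,\dots,O_j$ be disjoint, mutually non-adjacent sets of vertices. Let $O_i'\subset O_i$ and $t_i\ge10$ satisfy $\dist(O_i',\IT\setminus O_i)\ge t_i$ and $\diam O_i\le Lt_i$. Suppose that the complement of $U$ contains a connected set of diameter at least $t_i$ within distance $Lt_i$ of $O_i$. Put
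\[
M_i=t_i^{-2}\sum_{u\in O_i\cap U}\bE_u\bigl[|f(X_\tau)|;\ \diam X[0,\tau]\ge t_i/4\bigr]^2.
\]
Let $g^\circ$ be the DGFF on $U^\circ=U\cap\bigcup O_i$ with boundary values $f$ on the old boundary set and $0$ on $U\setminus U^\circ$. Then for every event $E$ determined by the field on $\bigcup O_i'$,
\[
\IP(g\in E)\ge\IP(g^\circ\in E)^2\exp\Bigl(-C_L\sum_i(1+M_i)\Bigr).
\]
\end{lemma}

\begin{proof}
By the Markov property, $g=g^\circ+F$, where $F$ is independent of $g^\circ$, harmonic on $U^\circ$, and zero on the old boundary set. Choose a cutoff $\chi$ that equals $1$ on each $O_i'$. We ask that on $O_i$ it have gradient at most $C/t_i$ and vanish within distance $t_i/2$ of $\IT\setminus O_i$, and that it vanish off $\bigcup O_i$. The function $\chi^2F$ vanishes off $U^\circ$, so it is orthogonal to $F$ for the Dirichlet form. Hence
\[
\cE(\chi F)=\sum_{\{u,v\}}F(u)F(v)(\chi(u)-\chi(v))^2 .
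\]
Let $u\in O_i$ contribute to this sum. Then $|\IE F(u)|$ is at most the expectation appearing in $M_i$, and $\operatorname{Var}F(u)=G_U(u,u)-G_{U^\circ}(u,u)\le C_L$ by (F2). So $\IE\,\cE(\chi F)\le C_L\sum(1+M_i)$. Since $g=g^\circ+\chi F$ on $\bigcup O_i'$, the claim follows from (F4), applied given $F$, and Jensen's inequality.
\end{proof}

\subsection{Main Estimate for Negative Crossings}

\begin{lemma}[Blocking]\label{lem:block}
Let $A=A(q,s,2s)$, where $s\ge s_0$ and $s_0$ is a large constant. Let $V$ be a finite connected set of vertices that meets $B(q,s)$ and the complement of $B(q,2s)$. There is a test polynomial $\Phi$ in the variables of $V\cap A$, depending only on $V$ and $A$, with $\Phi[p]\le Cp$ for $p\le c$ and with the following property.

Let $f:V\to[0,\infty)$, and suppose that $\Phi(\xi)<1$ for $\xi_v=\mathbf 1\{f(v)<\eta\}$. Let $g$ be a DGFF on a set $U$ such that $U\cap A$ is a union of components of $A\setminus V$. Suppose that its boundary values are nonnegative and agree with $f$ in $A$. Then, with probability at least $c(\eta)>0$, no negative path in $U$ crosses $A$.
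\end{lemma}

\begin{proof}
Remove from the sphere the closed hexagons centred in $V$. Each remaining component is a Jordan domain. Each circle about $q$ with radius in $[s,2s]$ is cut into crosscuts of these domains, which we call \emph{arcs}. We use a standard consequence of simple connectivity. If two arcs of one domain have radii on opposite sides of $t$, then a single arc of radius $t$ separates them in that domain.

\emph{Step 1: reduction to pairs of arcs.} Fix a large constant $C_0$, and then a large constant $\nu_0$. Let $\nu$ range over $\nu_0,2\nu_0,4\nu_0,\dots,\nu_*$, where $s/2<\nu_*\le s$. An arc is \emph{$\nu$-long} if its radius is a multiple of $s/\nu$, and either its length is at least $s/\nu$ or $\nu=\nu_*$. There are at most $C\nu^2$ such arcs. Put
\[
J_\nu^-=[s,\ (1.2+\nu^{-1/2})s],\qquad J_\nu^+=[(1.8-\nu^{-1/2})s,\ 2s].
\]
A \emph{pair of level $\nu$} consists of $\nu$-long arcs $I,I'$ of one domain, with radii in $J_\nu^-$ and $J_\nu^+$.

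We declare certain pairs \emph{admissible}. To each admissible pair we attach $N_\nu$ arcs that separate $I$ from $I'$, and to each attached arc a \emph{ring}, an annulus about $q$ whose middle circle carries that arc.
\begin{itemize}
\item Every pair of level $\nu_0$ is admissible. We attach one separating arc of radius $3s/2$, with a ring of half-width $s/10$.
\item A pair of level $\nu>\nu_0$ is admissible if one can attach $N_\nu=\lceil\sqrt\nu/(10C_0)\rceil$ separating arcs of length less than $2s/\nu$, with rings of half-width $C_0s/\nu$. The rings must lie between the circles carrying $I$ and $I'$, at distance at least $3$ from those circles and from one another.
\end{itemize}

Every path that crosses $A$ and avoids $V$ meets both arcs of an admissible pair. Indeed, let $\nu$ be the least level at which it meets both arcs of some pair $(I,I')$; the level $\nu_*$ qualifies. If $\nu>\nu_0$, then for one choice of sign the path meets no $(\nu/2)$-long arc with radius in $J^\pm_{\nu/2}$. The interval $J_{\nu/2}^\pm\setminus J_\nu^\pm$ has length $(\sqrt2-1)s/\sqrt\nu$ and lies between the radii of $I$ and $I'$. For each multiple of $2s/\nu$ in this interval, an arc of that radius separates $I$ from $I'$. The path meets this arc, so the arc is shorter than $2s/\nu$. A suitably spaced selection of these arcs shows that the pair is admissible.

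\emph{Step 2: a vertex that sees both sides.} Fix an admissible pair and an attached arc $I''$. The part of the domain between $I$ and $I'$ is a quadrilateral. Its other two sides $\Gamma_1,\Gamma_2$ lie on the boundary of the domain and are joined by $I''$. Let $\omega_j(y)$ be the probability that the walk from $y$ steps into $V$ across $\Gamma_j$ before it leaves the ring.

The hexagons met by $I''$ form a chain, along which $\omega_1+\omega_2\ge c$. For a short arc this follows from (F1), since $C_0$ is large. At level $\nu_0$ it holds because the walk can make a circuit in the ring. We have $\omega_1\ge1/6$ at one end of the chain and $\omega_2\ge1/6$ at the other, and the values at neighbouring vertices differ by a factor of at most $6$. So some vertex $y$ of the chain has $\omega_1(y),\omega_2(y)\ge c$.

\emph{Step 3: excursions between the sides.} Let $F_j(y)$ be the expectation of $f(X_\tau)$ on the event defining $\omega_j(y)$. We claim that the excursions from $\Gamma_1$ to $\Gamma_2$ within the ring have total intensity at least $cF_1(y)F_2(y)$.

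Let $U'$ be the component of $y$ in the ring minus $V$. Let $B'$ be the disc about $y$ of radius $\frac12\dist(y,\IT\setminus U')$. Let $\mu(u)$ be the sum of $f(v_0)6^{1-l}$ over the paths $(v_0,\dots,v_l)$ that enter $U'$ across $\Gamma_1$, stay in $U'$, and first reach $B'$ at $v_l=u$. By reversal and (F2),
\[
F_1(y)=\sum_u\mu(u)G_{U'}(u,y)\le C\sum_u\mu(u).
\]
The excursions from $\Gamma_1$ to $\Gamma_2$ that visit $B'$ have intensity $\frac12\sum_u\mu(u)F_2(u)$, and $F_2(u)\ge cF_2(y)$ by Harnack's inequality. This proves the claim.

\emph{Step 4: the polynomial.} Let $\hat\omega_j$ be the law of $X_\tau$ given the event defining $\omega_j(y)$, and put
\[
\phi_y(\xi)=2\sum_v\bigl(\hat\omega_1(v)+\hat\omega_2(v)\bigr)\xi_v .
\]
If $\phi_y(\xi)<1$, then $F_1(y),F_2(y)\ge c\eta$. Let $\Phi$ be the sum of $\prod_{y\in Y}\phi_y$ over all admissible pairs and all sets $Y$ consisting of $\lceil N_\nu/2\rceil$ of the $N_\nu$ vertices found for that pair in Step 2. The rings of one pair are separated, so $\Phi$ is multilinear. For small $p$,
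\[
\Phi[p]\le\sum_\nu C\nu^4(16p)^{\lceil N_\nu/2\rceil}\le Cp.
\]

Suppose that $\Phi(\xi)<1$. Consider the admissible pairs whose two arcs are joined by a path in $U\cap A$; for them the sets $U'$ lie in $U$. By Step 3, the excursions joining the two sides of such a pair have intensity at least $c\eta^2\sqrt\nu$. By Harris' inequality, the Poisson process of (F5) contains one for every such pair with probability at least
\[
\prod_\nu\bigl(1-e^{-c\eta^2\sqrt\nu}\bigr)^{C\nu^4}\ge c(\eta).
\]
An excursion joining the two sides is positive and shares a vertex with every path from $I$ to $I'$ that avoids $V$. By Step 1 there is then no negative crossing.
\end{proof}

Let $V$ be connected with diameter at least $10s$, and let $f=|g|$ on $V$. We call $(q,s)$ \emph{regular} if $V$ misses $B(q,2s)$, or if the polynomial of Lemma \ref{lem:block} for $A(q,2s,4s)$ satisfies $\Phi(\xi)<1$. Let $\cB(q,s)$ be the event that no negative path joins $B(q,s)$ to the complement of $B(q,4s)$. Consider a DGFF with nonnegative boundary values that, in $B(q,4s)$, lives on some of the components left by $V$ and has boundary values $f$. Then
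\begin{equation}\label{eq:block}
\IP(\cB(q,s))\ge c(\eta)\qquad\text{if $(q,s)$ is regular.}
\end{equation}
In the first case this follows from a positive circuit in $A(q,s,2s)$, and in the second from Lemma \ref{lem:block}.

\subsection{The Contour Line Satisfies the KS Condition}

\begin{proposition}\label{prop:KS}
The contour line satisfies the KS Condition, uniformly over lattice domains.
\end{proposition}

\begin{proof}
Condition on $\gamma[0,\sigma]$, and first let $r\ge s_0$ and $R\ge100r$. If a crossing of $A(q,r,R)$ is possible, then $V_\sigma$ crosses $O=A(q,2r,16r)$. Call a component of $(O\cap D)\setminus V_\sigma$ \emph{pure} if all its neighbours in $V_\sigma$ have the same sign.

A component of $A(q,r,R)\cap D_\sigma$ that touches both boundary arcs of $(D_\sigma,\gamma(\sigma),b)$ separates $\gamma(\sigma)$ from $b$. So an unforced crossing takes place in a component that touches only one arc. The hexagons of the opposite sign along the crossing then give a path across $A(q,4r,8r)$ that lies in a pure component and has the sign opposite to its boundary. Let $E$ be the event that there is no such path.

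Fix a small $\eta$. By \eqref{eq:test}, Lemma \ref{lem:mom}(i) and Markov's inequality, the values on $V_\sigma$ have two properties with conditional probability at least $1/2$. First, the polynomial of Lemma \ref{lem:block} for $A(q,4r,8r)$ is less than $1$. Second, the quantity $M_1$ of Lemma \ref{lem:loc}, for $O_1=O$, $O_1'=A(q,3r,9r)$ and $t_1=r$, is at most $C$.

Condition on such values. Under the localized law the components are independent, so we may change the sign of the field in the pure components with negative boundary. Lemma \ref{lem:block} then shows that $E$ has probability at least $c$ under the localized law. By Lemma \ref{lem:loc} the same holds for $h$.

If $r<s_0$ and $R\ge100s_0$, apply the above to $A(q,s_0,R)$. If $R<100s_0$ and $R/r$ is large, then $r<1/100$. The remaining curve comes that close to $\partial D_\sigma$ only next to $\gamma(\sigma)$ or $b$, where every crossing is forced.
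\end{proof}

\section{Power-Law Height Gap}\label{sec:gap}

\subsection{The Reference Configuration}

Fix a large scale $s$. The \emph{test walk} from a vertex $w$ is the simple random walk killed on leaving $B(w,R)$, where $R$ is independent and uniform on $[220s,240s]$. For a set $S$ of vertices, let $\pi(w,S)$ be the probability that the test walk hits $S$. Let $\Theta(w,S;g)$ be the expected value of $g$ at the first hit, given that there is one.

Let $w_s$ be a vertex nearest to $300si$. Let $P_s$ be an $(s/2)$-dense set of at most $C$ points in the downward sector
\[
\{u:\ |u|\le300s,\ |\arg(iu)|\le\pi/6\}.
\]
By a \emph{loop} we now mean a simple closed path $\ell$ of the dual lattice that surrounds $0$ in $A(0,100s,200s)$. Let $V(\ell)$ be the set of centres of the hexagons along $\ell$. Let $\cK_\ell$ be the event that the field is negative at the inner ones and positive at the outer ones. Every loop passes within $201s$ of $w_s$, so $\pi(w_s,V(\ell))\ge c_0$ for an absolute constant $c_0>0$.

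\begin{definition}
A loop $\ell$ is an \emph{island} of $g$ if $\cK_\ell$ holds and, for every $q\in P_s$, the event $\cB(q,s)$ holds for paths outside $\ell$. Its \emph{height} is $\Theta(w_s,V(\ell);g)$.
\end{definition}

A field has at most one island. Two islands would be nested, and the negative circuit along the outer one would cross the sector outside the inner one.

\begin{lemma}\label{lem:island}
There are absolute constants $\Lambda$ and $c>0$, and numbers $m(s)\in[1/\Lambda,\Lambda]$, with the following property. For large $s$, the DGFF on $B(0,1000s)$ with zero boundary values has an island of height at most $m(s)$ with probability at least $c$. It also has an island of height at least $m(s)$ with probability at least $c$.
\end{lemma}

\begin{proof}
Put $\Sigma=\sum_\ell\IP(\cK_\ell)$. Apply (F5) and Lemma \ref{lem:loc} to two disjoint annuli. With probability at least $c$ there are a negative circuit in $A(0,115s,125s)$ and a positive circuit in $A(0,175s,185s)$. The outer boundary of the cluster of the first circuit is then a loop for which $\cK_\ell$ holds. So $\Sigma\ge c$.

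Fix a small absolute $\eta$. Given $\cK_\ell$, all $(q,s)$ with $q\in P_s$ are regular for $V(\ell)$ with probability at least $1/2$, by \eqref{eq:test}. By \eqref{eq:block} and (F3), $\ell$ is then an island with probability at least $c$. Islands are unique, so there is one with probability at least $c\Sigma$.

Let $m(s)$ be a median of the height, given that there is an island. It remains to bound $m(s)$. By Lemma \ref{lem:mom} and Markov's inequality, given $\cK_\ell$ the quantity $\Theta(w_s,V(\ell);g)$ lies outside $[1/\Lambda,\Lambda]$ with probability at most $C/\Lambda+2p_{2/\Lambda}$. For large $\Lambda$, the probability of an island with such a height is therefore less than $c\Sigma/2$.
\end{proof}

\subsection{Key Estimate: Surgery on the Contour Line}

From now on $\lambda\in[1/\Lambda,\Lambda]$, and all constants are uniform in this range. For the rest of this section $n$ is any large number and $D$ is any lattice domain with $\diam D\le n^3$. Write $d(u)=\dist(u,V)$.

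Let $Q$ be a large absolute constant, fixed in Step 1 of the proof of Proposition \ref{prop:gap}, and let $\eps>0$ be a small constant. Put
\[
k=\Bigl\lfloor\frac{\log n}{4\log Q}\Bigr\rfloor,\qquad r_i=Q^{-i}n^{1/2},\qquad \rho_i=\eps r_i,\qquad s_i=10^{-4}\rho_i\qquad(0\le i\le k).
\]
All these scales exceed $n^{1/5}$. Let $m_n$ be a median of $m(s_1),\dots,m(s_k)$. Call an index $i\ge1$ \emph{low} if $m(s_i)\le m_n$. At least $k/2$ indices are low.

Let $\cC(h)$ consist of the negative cluster of $\partial_-$ together with its neighbours. The vertices of $\cC(h)$ to the left of $\gamma$ are exactly those of $V^+$.

\begin{definition}\label{def:wit}
A vertex $w$ is a \emph{witness for $z$ at scale $i$} if
\begin{enumerate}
\item[(W1)] a curve in $B(z,6r_i)$ joins $z$ to $w$ and keeps distance at least $s_i$ from $\cC(h)$, and
\item[(W2)] the test walk of scale $s_i$ satisfies $\pi(w,\cC(h))\ge c_0$ and $\Theta(w,\cC(h);h)\le m_n$.
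\end{enumerate}
\end{definition}

For $z$ to the left of $\gamma$ and away from $\partial D$, the witnesses are determined by $\gamma$ and $h|_V$. Fix a maximal $(r_i/20)$-separated set $Z_i$ of vertices. A low index $i$ is \emph{bad for $x_0$} if some $z\in Z_i\cap B(x_0,2\sqrt Q\,r_i)$ lies to the left of $\gamma$, satisfies $|d(z)-r_i|\le r_i/10$, and has no witness at scale $i$.

\begin{proposition}\label{prop:surg}
For every large $Q$ there is $\eps>0$ such that, for large $n$, the following holds with probability at least $1-n^{-10}$. We have $|h|\le\log n$ on $V$, and for every vertex $x_0\in D$ with $\dist(x_0,\partial D)\ge n^{1/2}$, fewer than $k/8$ indices are bad for $x_0$.
\end{proposition}

\begin{proof}
We will choose $\eta$, then a constant $K$, and finally $\eps$. No constant $c$ or $C$ in this proof depends on $\eps$.

\emph{Step 1: reductions.} Let $\cG$ be the event that $|h|\le\log n$ on $V$ and that
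\begin{equation}\label{eq:M}
\bE_u\bigl[|h(X_\tau)|;\ \diam X[0,\tau]\ge n^{1/10}\bigr]\le M\qquad\text{for all vertices }u\in D.
\end{equation}
By (F1), the weights in this average are at most $Cn^{-1/20}$. Apply Lemma \ref{lem:mom}(i), given $\gamma$, to $n^{1/20}$ times these weights, and also to single vertices. For a large constant $M$ this gives $\IP(\cG^c)\le n^{-11}$.

Fix $x_0$, a set of $\lceil k/8\rceil$ low indices, and a point $z_i\in Z_i\cap B(x_0,2\sqrt Q\,r_i)$ for each of them. There are at most $n^{C(Q)}$ choices. Let $\cA_0$ be the event that $\cG$ holds and each $z_i$ makes $i$ bad. Since $k$ is of order $\log n$, it suffices to prove $\IP(\cA_0)\le\delta^k$ for an arbitrary prescribed $\delta>0$. As $Q$ is large,
\begin{equation}\label{eq:nest}
B(z_i,7r_i)\subset B(x_0,r_{i-1}/20),
\end{equation}
and in particular these discs are far from $\partial D$.

\emph{Step 2: sites.} We drop the index $i$ while one scale is fixed. Fix a maximal $(s/100)$-separated set of vertices. A \emph{site} is a pair $(x,y)$ of points of this set with $y\in B(z,4r)$ and $|x-y|\le2\rho$. There are at most $C\eps^{-2}$ sites. A site is \emph{available} if
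\[
d(x)\le s/10,\qquad|x-y|\le\rho+s/10,\qquad|y-x_0|\ge r/10,
\]
and $y$ is joined to $z$ by a curve in $B(z,4r)$ on which $d\ge\rho-s/10$. Availability depends only on $\gamma$.

If $|d(z)-r|\le r/10$, there are at least $c/\eps$ available sites. To see this, let $v\in V$ be nearest to $z$. For $t\in[0.7r,1.3r]$, the circle $\partial B(v,t)$ meets $B(z,r/2)$, and it passes within distance $1$ of the connected set $V$. Follow it from $B(z,r/2)$ to the first point where $d=\rho$. Round this point and a nearest vertex of $V$ to obtain $y$ and $x$. Values of $t$ spaced by $\rho$ give different sites, and the condition $|y-x_0|\ge r/10$ excludes only an interval of length at most $r/4$.

For each site fix an $(s/2)$-dense set $P(x,y)$ of at most $C$ points in $[x,y]\setminus B(y,300s)$. The site is \emph{regular} if $(q,s)$ is regular for $V$ for all $q\in P(x,y)$. The index is \emph{regular} if at least half of its available sites are regular.

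Given $\gamma$, sum the polynomials of Lemma \ref{lem:block} belonging to a site, average over the available sites, and multiply by two. The result is a test polynomial $\Phi_i$ with $\Phi_i[p]\le Cp$, and $\Phi_i(\xi)\ge1$ if $i$ is irregular. Its variables lie in $B(z_i,5r_i)\setminus B(x_0,r_i/20)$. These sets are disjoint by \eqref{eq:nest}. So \eqref{eq:test} shows that at least half of our indices are irregular with probability at most $2^k(Cp_\eta)^{k/16}$. Fix $\eta$ so that this is at most $\delta^k/2$.

It remains to fix a subset $J$ of our indices, with $j=|J|\ge k/16$, and to prove
\begin{equation}\label{eq:goal}
\IP(\cA)\le(C\eps^{1/2})^j,\qquad\text{where }\cA=\cA_0\cap\{\text{all }i\in J\text{ are regular}\}.
\end{equation}
Summing over $J$ and taking $\eps$ small will then finish the proof.

\emph{Step 3: an island at one site.} The event $\cA$ is determined by $\gamma$ and $h|_V$. Condition on these, assume $\cA$, and fix an available regular site $(x,y)$. Let $\psi$ take values in $[0,K]$, equal $K$ within distance $s/4$ of the segment $[x,y]$, vanish beyond distance $s/3$, and be $(12K/s)$-Lipschitz. It depends only on the site, and $\cE(\psi)\le CK^2$.

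Move the origin to $y$, and rotate by a multiple of $\pi/3$ so that the segment points into the downward sector. Consider the following events.
\begin{enumerate}
\item[(E1)] In these coordinates the field has an island $\ell$ of height at most $m_n$.
\item[(E2)] For every $q\in P(x,y)$, the event $\cB(q,s)$ holds for paths to the left of $\gamma$.
\item[(E3)] A path in $B(y,2\rho)$ on which $h<\psi$ joins $V^+$ to the inside of $\ell$.
\end{enumerate}
The discs $B(q,s)$ of (E1) and (E2) whose centres are within $s/2$ of $[x,y]$ cover the support of $\psi$ and its neighbours. So (E1) and (E2) imply:
\begin{equation}\label{eq:conf}
\parbox{0.82\textwidth}{a negative path to the left of $\gamma$ and outside $\ell$ that starts next to the support of $\psi$ stays within distance $5s$ of $[x,y]$.}
\end{equation}

Let $\IP^\circ$ be the localized law of Lemma \ref{lem:loc} for $O=B(y,4\rho)$. We claim that, for a suitable constant $K$,
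\begin{equation}\label{eq:one}
\IP^\circ\bigl(\text{(E1), (E2) and (E3)}\bigr)\ge c .
\end{equation}
The disc $B(y,1000s)$ misses $V$, and the index is low. Lemma \ref{lem:island}, Lemma \ref{lem:loc} for this disc, and \eqref{eq:M} give $\IP^\circ(\text{E1})\ge c$.

Next fix a loop $\ell$, and condition on $\cK_\ell$ and the values on $V(\ell)$. This determines the height. The field to the left of $\gamma$ and outside $\ell$ now has nonnegative boundary values. The remaining requirements of (E1) and (E2) are increasing events for this field. By (F3) and \eqref{eq:block}, adding (E2) costs at most a constant factor. Summing over $\ell$, we find that (E1) and (E2) hold together with probability at least some $c_1>0$, which does not depend on $K$.

For (E3) we use an exploration martingale, as in \cite{DL}. Start from the vertices of $V^+$ at which $h<\psi$, and grow their cluster in $\{h<\psi\}$ to the left of $\gamma$. Reveal its neighbours one at a time, but never reveal a vertex of $B(y,s)$. The conditional mean of $h(y)$ is a martingale. It starts at a value of at most $M$ by \eqref{eq:M}, and its total variance is at most $G_O(y,y)-G_{B(y,s)}(y,y)\le C$.

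Suppose that the final cluster has no neighbour in $B(y,s)$. Then $h\ge\psi$ at every vertex where the walk from $y$ can first meet a known value. With probability at least $c$, this walk follows $[x,y]$ within distance $s/4$ and then surrounds $B(x,s/10)$ inside $B(x,s/4)$. Such a trajectory meets $V$, so it is stopped at a vertex where $\psi=K$. The martingale therefore ends at a value of at least $cK$. By Chebyshev's inequality this has probability at most $C(cK-M)^{-2}$. Fix $K$ so that this is at most $c_1/2$.

Outside this event the cluster reaches the inside of $\ell$. By \eqref{eq:conf} it does so within $B(y,2\rho)$. This proves \eqref{eq:one}.

\emph{Step 4: lowering the field.} Let $p=(p_i)_{i\in J}$ be a choice of one site at each scale, and put $\psi_p=\sum_i\psi_i$. Let $E_p$ be the set of configurations in $\cA$ for which every $p_i$ is available and regular and satisfies (E1)--(E3). The discs $B(y_i,4\rho_i)$ are separated, by \eqref{eq:nest} and because $|y_i-x_0|\ge r_i/10$. So Lemma \ref{lem:loc}, \eqref{eq:M}, \eqref{eq:one} and Step 2 give
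\begin{equation}\label{eq:lower}
\sum_p\IP(h\in E_p)\ge(c/\eps)^j\,\IP(\cA).
\end{equation}
Put $E_p'=\{h-\psi_p:h\in E_p\}$. We claim that
\begin{equation}\label{eq:mult}
\text{every configuration belongs to at most $C^j$ of the sets $E_p'$.}
\end{equation}

Let $h\in E_p$ and $h'=h-\psi_p$; the symbols $\gamma$, $V$ and $d$ still refer to $h$. The negative cluster of $\partial_-$ can only grow when we pass to $h'$. By (E3) it now contains the inner vertices of every island $\ell_i$. On the other hand, a path on which $h'<0$ can pass through $V^+$, or through the outer vertices of an island, only in the support of $\psi_p$. So by \eqref{eq:conf}, every vertex of the new cluster to the left of $\gamma$ lies inside some $\ell_i$ or within $5s_i$ of some $[x_i,y_i]$.

Fix $i\in J$, and let $w$ be the vertex $w_{s_i}$ in the coordinates of Step 3. We show that $w$ is a witness for $z_i$ in $h'$. The test walk from $w$ stays at distance at least $50s_i$ from $[x_i,y_i]$. It also misses the changes made at the other scales: those at larger scales lie outside $B(z_i,7r_i)$, and those at smaller scales lie within $2\rho_i/Q$ of $V$. So it meets $\cC(h')$ exactly when it meets $V(\ell_i)$, and $h'=h$ at that point. This gives (W2).

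For (W1), follow the curve in the definition of availability until it meets $\partial B(y_i,\rho_i/4)$. This part keeps distance $\rho_i/10$ from $[x_i,y_i]$, because $d\le7\rho_i/8+s_i$ on the part of the segment outside $B(y_i,\rho_i/8)$. Continue along the circle, without crossing the segment, to the ray from $y_i$ through $w$. Then follow that ray to $w$. The resulting curve keeps distance $s_i$ from $\cC(h')$.

Conversely, let $w'\notin B(x_0,r_i/15)$ be any witness for $z_i$ at scale $i$ in $h'$, and suppose that $|w'-y_i|>3\rho_i$. Since $\cC(h)\subset\cC(h')$, it satisfies (W1) for $h$, and so it lies to the left of $\gamma$. By \eqref{eq:nest}, its test walk cannot reach any of the discs $B(y_l,2\rho_l)$, $l\in J$. So it satisfies (W2) for $h$ as well. This is impossible on $\cA$.

Thus $h'$ has witnesses for $z_i$ outside $B(x_0,r_i/15)$, and all of them lie within $3\rho_i$ of $y_i$. These witnesses are determined by $h'$ alone, so they leave at most $C$ possibilities for $p_i$. This proves \eqref{eq:mult}.

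\emph{Step 5: counting.} By (F4), $\IP(h\in E_p)\le C^j\,\IP(h\in E_p')^{3/4}$. There are at most $(C\eps^{-2})^j$ choices of $p$. H\"older's inequality and \eqref{eq:mult} give
\[
\sum_p\IP(h\in E_p)\le C^j\eps^{-j/2}\Bigl(\sum_p\IP(h\in E_p')\Bigr)^{3/4}\le C^j\eps^{-j/2}.
\]
Together with \eqref{eq:lower}, this is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of the Height Gap Estimate}

Let $\varsigma(z)$ be $+1$ to the left of $\gamma$ and $-1$ to its right. Put
\[
\beta(z)=\bP_z\bigl(0<\dist(X_\tau,\partial D)<n^{1/2}\bigr).
\]

\begin{proposition}\label{prop:gap}
For large $n$, with probability at least $1-4n^{-10}$, we have $|h|\le\log n$ on $V$, and every vertex $z\in D$ with $d(z)\ge n^{1/2}$ satisfies
\[
\Bigl|\bE_z\bigl[h(X_\tau)-\varsigma(z)m_n;\ X_\tau\notin\partial D\bigr]\Bigr|\le n^{-c}+2\beta(z)\log n .
\]
\end{proposition}

\begin{proof}
We bound the expectation from above for $z$ to the left of $\gamma$. For the lower bound, reverse the inequalities involving $m_n$ in the definition of low indices, in (W2) and in (E1). For the right side, replace $h$ by $-h$ and exchange $a$ and $b$. Fix a configuration as in Proposition \ref{prop:surg}; only the walk is random below.

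\emph{Step 1: many good times.} Let $T_i$ be the first time at which $d(X)\le r_i$, and put $T_{k+1}=\tau$. Let $\chi_i$ be the number of integers $l\ge0$ with
\[
\diam X[T_i,T_{i+1}]>\tfrac12\sqrt Q\,(Q/2)^l\,r_i .
\]
If $|X_{T_j}-X_\tau|>\sqrt Q\,r_j$, then this inequality holds with $l=i-j$ for some $i\ge j$. So the number of such $j$ is at most $\sum\chi_i$. By (F1), the conditional probability at time $T_i$ that $\chi_i\ge l$ is at most $CQ^{-l/4}$. Fix $Q$ so large that the conditional mean of $e^{\chi_i}$ is at most $e^{1/16}$. Then $\sum\chi_i\le k/8$, except with probability $e^{-k/16}$.

Call $T_i$ \emph{good} if $i$ is low, $\dist(X_{T_i},\partial D)\ge10r_i$, and the point of $Z_i$ nearest to $X_{T_i}$ has a witness at scale $i$. This is known at time $T_i$. Suppose that $\dist(X_\tau,\partial D)\ge n^{1/2}$ and $\sum\chi_i\le k/8$. Proposition \ref{prop:surg} with $x_0=X_\tau$ then shows that there are at least $k/2-k/8-k/8=k/4$ good times.

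\emph{Step 2: trials.} At a good time $T_i$ at which no trial is in progress, choose a witness $w$ and start a \emph{trial}. Run the walk until it enters $B(w,s_i/4)$. The trial fails if $d(X)\le s_i/2$ occurs first.

By Harnack's inequality, the exit law of $B(w,s_i/2)$ from any point of $B(w,s_i/4)$ is at least $c_2$ times the exit law from $w$, for an absolute $c_2>0$. Without changing the law of the walk, we may therefore toss a coin that shows heads with probability $c_2$ and, on heads, draw the exit point from the exit law from $w$. On tails, the trial fails when the walk exits. On heads, the walk continues as a test walk from $w$, with a new independent radius $R$. The trial succeeds if it hits $V$ before leaving $B(w,R)$, and fails otherwise.

By (W1) and (W2), a trial succeeds with conditional probability at least some $\delta(\eps)>0$. Moreover, given the past at its start,
\begin{equation}\label{eq:succ}
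\bE\bigl[h(X_\tau)-m_n;\ \text{the trial succeeds}\bigr]\le0 .
\end{equation}

\emph{Step 3: some trial succeeds.} Let $\zeta$ be the number of times $T_l$, $l>i$, that occur by the end of the trial. If $r_l<s_i/4$, then $T_l$ can occur only after heads. For the trial to fail after that, $R$ must fall in an interval of length at most $\diam X[T_l,\tau]$ determined by the walk. By (F1), this has probability at most $C(r_l/s_i)^{1/2}$.

So on failure $\zeta$ has a uniform exponential tail, while failure has probability at most $1-\delta(\eps)$. Hence there is $\alpha>0$ such that, given the past,
\[
\bE\bigl[e^{\alpha(1+\zeta)};\ \text{the trial fails}\bigr]\le1 .
\]
If all trials fail, the sum of $1+\zeta$ over the trials is at least the number of good times. The probability that all trials fail and that there are at least $k/4$ good times is therefore at most $e^{-\alpha k/4}$.

We conclude that the event that $X_\tau\notin\partial D$ and no trial succeeds has probability at most $\beta(z)+e^{-k/16}+e^{-\alpha k/4}$. On it we use $|h(X_\tau)-m_n|\le2\log n$. A successful trial ends off $\partial D$, and the total contribution of such trials is at most $0$ by \eqref{eq:succ}.
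\end{proof}

The numbers $m_n$ do not depend on $\lambda$ or on $D$.

\begin{lemma}\label{lem:limit}
There is $m\in[1/\Lambda,\Lambda]$ such that $|m_n-m|\le n^{-c}$ for large $n$.
\end{lemma}

\begin{proof}
Let $D$ be a regular lattice hexagon of side $\lfloor n\rfloor$, with $a$ and $b$ next to opposite corners. Let $x_\pm$ be the midpoints of $\partial_\pm$. By Proposition \ref{prop:KS} and \eqref{eq:G3}, with probability at least $1/2$ the curve stays at distance $cn$ from both points. It crosses $[x_+,x_-]$. So there is then a vertex $z$ to its left with $n^{0.6}\le d(z)\le2n^{0.6}$ and $\dist(z,\partial D)\ge cn$.

By (F1), the walk from $z$ comes within $(2n)^{1/2}$ of $\partial D$ before time $\tau$ with probability at most $Cn^{-0.2}$. Apply Proposition \ref{prop:gap} at this $z$, once with $n$ and once with any $n'\in[n,2n]$. This gives $|m_n-m_{n'}|\le n^{-c}$. Summing over dyadic scales proves the lemma.
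\end{proof}

\section{Convergence of Driving Term}\label{sec:drive}

From now on we take $\lambda=m$, so that the boundary values match the height gap.

\begin{theorem}\label{thm:drive}
We have $m=\lambda_*$. Moreover, there is an absolute $c>0$ with the following property. Let $T\ge1$, put $n=\dist(\varphi^{-1}(i),\partial D)$, and suppose that $n\ge N(T)$ and $\diam D\le n^{5/2}$. Then $\gamma$ can be coupled with a standard Brownian motion $B$ so that
\[
\IP\Bigl(\sup_{t\le T}|W_t-2B_t|>n^{-c}\Bigr)\le n^{-c}.
\]
\end{theorem}

\subsection{The Martingale Observable}

In this subsection $\diam D\le n^{5/2}$, $\sigma$ is a bounded stopping time for the filtration of $\gamma$, and $z\in D$ is a vertex with $\dist(z,\partial D_\sigma)\ge n^{0.96}$ almost surely. Let $\omega_\sigma$ be the harmonic measure, for Brownian motion in $D_\sigma$, of $\partial_+$ together with the left side of $\gamma[0,\sigma]$.

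Run an independent walk from $z$, and let $Y$ be its first position within distance $n^{0.9}$ of $\partial D_\sigma$. Let $U_1$ and $U_2$ be the components containing $Y$ of $D_\sigma\cap B(Y,n^{0.94})$ and $D_\sigma\cap B(Y,n^{0.92})$.

\begin{lemma}\label{lem:approach}
\emph{(i)} If $F$ is bounded and harmonic in $D_\sigma$, then $|\bE_zF(Y)-F(z)|\le Cn^{-0.4}\sup|F|$.

\emph{(ii)} With probability at least $1-n^{-c}$, the set $U_1$ touches exactly one of the two closed boundary arcs of $(D_\sigma,\gamma(\sigma),b)$, and $\gamma$ does not enter $U_2$ after time $\sigma$.
\end{lemma}

\begin{proof}
Averaging over the six neighbours of a vertex kills the Taylor terms of orders $1$ to $5$ of a harmonic function. So each step of the walk changes the expectation of $F$ by at most $Cn^{-5.4}\sup|F|$. The expected number of steps is at most $(\diam D)^2\le n^5$. This proves (i).

Map $D_\sigma$ onto the unit disc, sending $z$ to $0$. By the Beurling estimate, the image of $U_1$ has diameter at most $Cn^{-0.01}$. If $U_1$ touches both arcs, then the image of $Y$ is this close to the image of $\gamma(\sigma)$ or of $b$. Apply (i) to the harmonic measure of two arcs of length $n^{-0.01}$ centred at those two images. It shows that this event has probability at most $Cn^{-0.01}$.

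Otherwise, to enter $U_2$ the curve must cross $A(Y,n^{0.92},n^{0.94})$ inside $U_1$, and such a crossing is unforced. Now (ii) follows from \eqref{eq:G3}.
\end{proof}

Let $G_\sigma$ be the covariance of the DGFF in $D$ with boundary set $V_\sigma$, and let $\Crad_\sigma$ be the conformal radius of $D_\sigma$ at $z$.

\begin{proposition}\label{prop:obs}
With probability at least $1-n^{-c}$,
\begin{equation}\label{eq:obs}
\bigl|h_\sigma(z)-\lambda(2\omega_\sigma(z)-1)\bigr|\le n^{-c}.
\end{equation}
Moreover, for every realization,
\begin{equation}\label{eq:green}
G_0(z,z)-G_\sigma(z,z)=\frac1{2\pi\sqrt3}\log\frac{\Crad_0}{\Crad_\sigma}+O(n^{-c}).
\end{equation}
\end{proposition}

\begin{proof}
Work on the event of Proposition \ref{prop:gap}. Suppose that the event in Lemma \ref{lem:approach}(ii) holds, and let $\varsigma$ be the sign of the arc touched by $U_1$. Then $\varsigma(Y)=\varsigma$ and $d(Y)\ge n^{1/2}$. By (F1), $2\omega_\sigma(Y)-1=\varsigma+O(n^{-c})$. Also, the walk from $Y$ hits $V_\sigma$ before travelling distance $n^{0.92}/2$, except with probability $Cn^{-0.01}$, and in that case $\tau=\tau_\sigma$. Proposition \ref{prop:gap} and Lemma \ref{lem:limit} therefore give
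\[
\bigl|h_\sigma(Y)-\lambda(2\omega_\sigma(Y)-1)\bigr|\le n^{-c}+2\beta_\sigma(Y)\log n,
\]
where $\beta_\sigma$ is defined as $\beta$ with $\tau_\sigma$ in place of $\tau$. In all other cases the left side is at most $2\log n$.

Now average over $Y$. We have $\bE_zh_\sigma(Y)=h_\sigma(z)$ and $\bE_z\beta_\sigma(Y)=\beta_\sigma(z)$, and Lemma \ref{lem:approach}(i) applies to $\omega_\sigma$. A walk counted in $\beta_\sigma(z)$ hits $V\setminus\partial D$ after it first comes within $n^{0.9}$ of $\partial D$ and before it hits $\partial D$. So Lemma \ref{lem:approach}(ii) at time $0$ and (F1) give $\IE\beta_\sigma(z)\le n^{-c}$. Markov's inequality yields \eqref{eq:obs}.

For \eqref{eq:green}, the asymptotics of the potential kernel \cite{LL} give
\[
G_\sigma(z,z)=\frac1{2\pi\sqrt3}\,\bE_z\log|X_{\tau_\sigma}-z|+\mathrm{const}+O(n^{-c}).
\]
On the other hand $\log\Crad_\sigma=F(z)$, where $F$ is harmonic in $D_\sigma$ with boundary values $\log|\cdot-z|$. By (F1), both $F(Y)$ and $\bE_Y\log|X_{\tau_\sigma}-z|$ equal $\log|Y-z|+O(n^{-c})$. Apply Lemma \ref{lem:approach}(i) to $F$, and subtract the resulting formula from the one at time $0$.
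\end{proof}

\subsection{Proof of Theorem \ref{thm:drive}}

\begin{proof}
Put $\kappa=\pi/(2\sqrt3\,m^2)$. We first couple $W$ with $\sqrt\kappa B$, and then show that $\kappa=4$.

\emph{Step 1: a distant observation point.} Let $c_3\le1/2$ be an exponent for which Proposition \ref{prop:obs} holds. Put $H=n^{c_3/100}$, and let $z$ be a vertex nearest to $\varphi^{-1}(iH)$. With $Z_t=g_t(\varphi(z))-W_t$, we have
\[
\pi\omega_t(z)=\arg Z_t,\qquad\partial_t\log\Crad_t=-4(\operatorname{Im}Z_t)^2|Z_t|^{-4}.
\]
By Koebe's theorems, $\varphi(z)=iH+O(n^{-0.9})$, and $\dist(z,\partial D_t)\ge cnH^{-2}\ge n^{0.96}$ for $t\le T$.

Let $t^*=T\wedge\inf\{t:|W_t|=H^{1/4}\}$. For $t\le t^*$ we have $Z_t=iH-W_t+O(1/H)$, with constants that may now depend on $T$. Hence
\begin{equation}\label{eq:exp}
2\omega_t(z)-1=\frac{2W_t}{\pi H}+O(H^{-2}),\qquad\log\frac{\Crad_0}{\Crad_t}=\frac{4t}{H^2}+O(H^{-3}).
\end{equation}

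\emph{Step 2: the Brownian motion.} Reveal the values along $\gamma$ one vertex at a time. The next vertex is determined by the earlier values. So each increment of $h_t(z)$ is conditionally a centred Gaussian whose variance is the corresponding decrease of $G_t(z,z)$. Filling in independent Brownian bridges, we obtain a standard Brownian motion $\widehat B$ such that
\[
\frac{\pi H}{2\lambda}\bigl(h_t(z)-h_0(z)\bigr)=\widehat B(v_t),\qquad v_t=\Bigl(\frac{\pi H}{2\lambda}\Bigr)^2\bigl(G_0(z,z)-G_t(z,z)\bigr).
\]
By \eqref{eq:green} and \eqref{eq:exp}, $v_t=\kappa t+O(1/H)$ for $t\le t^*$. Outside an event of probability $O(1/n)$,
\begin{equation}\label{eq:mod}
|\widehat B(v)-\widehat B(v')|\le(|v-v'|+1/n)^{1/2}\log n\qquad\text{for all }v,v'\le\kappa T+1 .
\end{equation}

\emph{Step 3: all times.} Put $\delta=H^{-1/2}$ and $t_0=0$. Let $t_{j+1}$ be the least of $t^*$, $t_j+\delta^2$, and the first time after $t_j$ at which $|W_t-W_{t_j}|=\delta$. Apply \eqref{eq:obs} at $t_j$ for every $j\le H^2$. By \eqref{eq:exp}, with probability at least $1-2H^2n^{-c_3}$,
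\[
W_{t_j}=\widehat B(v_{t_j})+O(1/H)\qquad\text{for all }j\le H^2 .
\]
By \eqref{eq:mod}, each of these steps in which $W$ moves by $\delta$ increases $v_t$ by at least $\delta^2/(5\log^2n)$. So $t^*$ is reached within $CH\log^2n<H^2$ steps. It follows that
\[
\sup_{t\le t^*}|W_t-\widehat B(\kappa t)|\le C\delta\log n.
\]
In particular $|W_t|\le C\log n$ for $t\le t^*$, so $t^*=T$. This is the required coupling, with $B_t=\widehat B(\kappa t)/\sqrt\kappa$.

\emph{Step 4: the value of $m$.} Take a sequence of domains with $n\to\infty$, and let $z$ be a vertex nearest to $\varphi^{-1}(w)$, where $w=3+3i$. For $t\le1$ we have $\dist(z,\partial D_t)\ge cn$ and $\IE h_t(z)=h_0(z)$. The variables $h_t(z)$ are bounded in $L^2$ by Lemma \ref{lem:mom}. So \eqref{eq:obs} and Step 3 show that the Loewner chain driven by $\sqrt\kappa B$ satisfies
\[
\IE\arg\bigl(g_t(w)-\sqrt\kappa B_t\bigr)=\arg w\qquad(t\le1).
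\]
By It\^o's formula, the derivative of the left side at $t=0$ is $(2-\kappa/2)\operatorname{Im}w^{-2}$. Hence $\kappa=4$, which means $m^2=\pi/(8\sqrt3)=\lambda_*^2$.
\end{proof}

\section{From the Driving Term to the Path}\label{sec:path}

\subsection{Results from Viklund and from Binder and Richards}

\begin{theorem}[\cite{V,BR}]\label{thm:transfer}
Let $\tilde\gamma$ be a random simple curve in $(\IH,0,\infty)$, with driving function $W$, whose image in the unit disc satisfies the KS Condition. There is $u_1>0$, depending only on the constants in that condition, with the following property. Let $T\ge1$ and $\varrho\in(0,1)$, and let $\delta$ be small in terms of $T$, $\varrho$ and those constants. If $\IP(\sup_{t\le T}|W_t-2B_t|>\delta)\le\delta$, then
\[
\IP\Bigl(\sup_{t\le T_\varrho}d_*\bigl(\tilde\gamma(t),\gs(t)\bigr)>\delta^{u_1}\Bigr)\le\delta^{u_1},
\qquad T_\varrho=T\wedge\inf\{t:d_*(\gs(t),\infty)\le\varrho\}.
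\]
\end{theorem}

This is the case $\kappa=4$ of what is proved in Steps 0--4 of \cite[\S5.5]{BR}. Those steps use only the driving estimate and the KS Condition, and not the other admissibility hypotheses of that paper. They combine the deterministic comparison \cite[Lemma 3.4]{V}, the derivative estimate for SLE \cite[Proposition A.4]{V}, and the bound on the tip structure modulus \cite[Proposition 5.8]{BR}.

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L=n^\theta$, where $\theta\in(0,1/100)$ is a small absolute constant.

\emph{Step 1: up to distance $L$.} Replace $\varphi$ by $\varphi/L$. By Koebe's theorems, the new value of $n$ is at least $cnL^{-2}\ge n^{0.9}$, so the diameter condition of Theorem \ref{thm:drive} holds. Apply that theorem with $T=20$. By Proposition \ref{prop:KS} and the conformal invariance of the KS Condition, we may then apply Theorem \ref{thm:transfer} with $\varrho=1/2$.

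The set $\{d_*(\cdot,\infty)\ge1/2\}$ lies in $\overline B(0,4)$, and hulls in that disc have half-plane capacity at most $16$. So $T_\varrho<20$ and $|\gs(T_\varrho)|\ge3$. Near this set, $d_*$ is comparable to the Euclidean metric.

Scale back, using Brownian scaling. There is an absolute $c_4>0$, independent of $\theta$, such that the following holds with probability at least $1-n^{-c_4}$. There is a time $S$ with $|\gs(S)|\ge3L$, and
\[
\sup_{t\le20L^2}|W_t-2B_t|\le Ln^{-c_4},\qquad\sup_{t\le S}|\tilde\gamma(t)-\gs(t)|\le Ln^{-c_4}.
\]
Take $\theta\le c_4/2$. Then also $|\tilde\gamma(S)|\ge2L$.

\emph{Step 2: no return.} After $\tilde\gamma$ first reaches distance $2L$ from $0$, a return to $B(0,\sqrt L)$ requires an unforced crossing of $A(0,\sqrt L,L)$. By \eqref{eq:G3} in $\IH$, this has probability at most $CL^{-c}$. The corresponding probability for $\gs$ is also at most $CL^{-c}$, by the transience estimate of Field and Lawler \cite{FL}. Outside these events, both curves stay within $d_*$-distance $CL^{-1/2}$ of $\infty$ after time $S$.

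Since $d_*(z,w)\le2|z-w|$, the two steps prove the theorem for every sufficiently small absolute $u>0$.
\end{proof}

\end{document}
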